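\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title[The basis problem and density]{The basis problem for convergence\\ along sets of large density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every separable Banach space containing uniformly complemented copies of $\ell_p^n$ for some $p\in\{1,2,\infty\}$ has a biorthogonal system in which each vector is the limit of its partial sums along a set of upper density one. This covers all separable infinite-dimensional spaces of non-trivial type, with no approximation hypothesis and no rearrangement of terms. For such spaces the result is optimal, as convergence along sets of positive lower density forces the bounded approximation property. In particular, a space of non-trivial type with a statistical basis has that property. On the other hand, we construct a subspace of $\ell_1$, and also a reflexive space, that has a statistical basis and fails the approximation property.
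\end{abstract}
\maketitle

\section{Introduction}
Throughout, Banach spaces are real, and filters on $\N$ are proper and contain the cofinite sets. Following Ganichev and Kadets \cite{GK}, a sequence $(e_n)$ in a Banach space $X$ is an \emph{$\FF$-basis} if each $x\in X$ is the limit along the filter $\FF$ of the partial sums of exactly one series $\sum a_ne_n$. The principal example is the filter $\FF_{\rm st}$ of sets of density $1$, and $\FF_{\rm st}$-bases are called \emph{statistical bases}.

Improving on \cite{KS}, de Rancourt, Kania, and Swaczyna \cite[Theorem~A]{RKS} proved in ZFC that the coordinate functionals of an $\FF$-basis are continuous whenever $\FF$ is analytic. Such a basis is therefore a \emph{fundamental biorthogonal system}: a sequence $(e_n,e_n^*)$ in $X\times X^*$ such that $e_n^*(e_m)=\delta_{nm}$ and the vectors $e_n$ span a dense subspace. For any such system we write
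\[
P_nx=\sum_{i=1}^ne_i^*(x)e_i\qquad(x\in X).
\]
Statistical convergence is the same as convergence along a set of density $1$ \cite{Salat}. Thus a statistical basis is precisely a biorthogonal system in which $P_nx\to x$ along a set of density $1$, which may depend on $x$.\smallskip

The interest in these notions comes from the hope, expressed in \cite{RKS}, that they can replace Schauder bases in spaces that have none. Since Enflo's work \cite{Enflo}, the basic obstruction to having a Schauder basis has been failure of the \emph{approximation property}, which asks that the identity be a limit of finite-rank operators uniformly on compact sets. We ask how many partial sums have to be discarded before this obstruction disappears. The closest earlier results are the following.
\begin{itemize}
\item Connor, Ganichev, and Kadets \cite{CGK} found a statistical basis of $\ell_2$ that is not a Schauder basis. Kadets and Manskova \cite{KM} studied the possible growth of $\|P_n\|$ for filter bases.
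\item Avil\'es, Rosendal, Taylor, and Tradacete \cite{ARTT} observed that a finite-dimensional decomposition yields a filter basis. Hence Szarek's space \cite{Szarek} has a filter basis and no Schauder basis. Spaces obtained in this way have the bounded approximation property.
\item Systems in which every $x$ is the limit of some subsequence of $(P_nx)$ are the \emph{bases with individual brackets} of Kadets \cite{Kadets}; see also \cite{Kochanek}. Terenzi \cite{T98,T06} obtained expansions in every separable Banach space, but their terms must be rearranged in a way that depends on the vector.
\end{itemize}

Our first main result shows that, for a very large class of spaces, no rearrangement is needed. We say that $X$ \emph{contains uniformly complemented copies of $\ell_p^n$} if there is $\lambda\geq 1$ such that for every $n$ there are operators $\alpha\colon\ell_p^n\to X$ and $\beta\colon X\to\ell_p^n$ with $\beta\alpha=I$ and $\|\alpha\|\|\beta\|\leq\lambda$.

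\begin{mainth}\label{A}
Let $X$ be a separable Banach space that contains uniformly complemented copies of $\ell_p^n$ for some $p\in\{1,2,\infty\}$. Then $X$ has a fundamental biorthogonal system such that every $x\in X$ is the limit of $(P_nx)$ along a set of upper density $1$. In particular, $X$ has a basis with individual brackets.
\end{mainth}

Recall that $X$ has \emph{non-trivial type} if there are $q>1$ and $C$ such that $\E\|\sum\pm x_i\|\leq C(\sum\|x_i\|^q)^{1/q}$ for all finite sequences in $X$, the signs being independent and symmetric. An infinite-dimensional space satisfies the complementation hypothesis with $p=2$ if it has non-trivial type \cite{FT,P82}. By \cite{MP} it does so with $p=\infty$ if it has no finite cotype and, dually, with $p=1$ if its dual has no finite cotype.

\begin{corollary}\label{cor1}
The conclusion of Theorem~\ref{A} holds for a separable infinite-dimensional space $X$ whenever $X$ has non-trivial type (for instance, $X$ is uniformly convex), or one of $X$, $X^*$ has no finite cotype.
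\end{corollary}

The spaces left out have trivial type while both they and their duals have finite cotype. Such spaces were constructed by Pisier \cite{P83}. According to the recent preprint \cite{OAI}, they all fail the approximation property. Granted that result, which is used nowhere else below, Theorem~\ref{A} also applies to every separable infinite-dimensional space with the approximation property.\smallskip

Upper density $1$ cannot be replaced in Theorem~\ref{A} even by positive lower density. A separable space has the \emph{commuting bounded approximation property} if its identity is the pointwise limit of a sequence of commuting finite-rank operators.

\begin{mainth}\label{B}
Let $X$ be a Banach space of non-trivial type with a fundamental biorthogonal system. Suppose that for every $x\in X$ the sequence $(P_nx)$ is bounded on a set of positive lower density. Then $X$ has the commuting bounded approximation property. In particular, every space of non-trivial type with a statistical basis has this property.
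\end{mainth}

For $1<p<\infty$, $p\neq2$, the space $\ell_p$ has subspaces without the approximation property \cite{Davie,Sz}. These have systems as in Theorem~\ref{A}, but no statistical basis. Our third main result shows that without type, statistical bases do get past Enflo's obstruction.

\begin{mainth}\label{C}
Let $1\leq p<\infty$. The space $(\bigoplus_n\ell_1^n)_{\ell_p}$ has a closed subspace that fails the approximation property and has a statistical basis satisfying $\sup_n\|e_n\|\|e_n^*\|<\infty$. In particular, such a space may be chosen to be a subspace of $\ell_1$, or to be reflexive.
\end{mainth}

Type is inherited under finite representability, and $\ell_1$ is finitely representable in every space of trivial type \cite{MP}. Theorems~\ref{B} and~\ref{C} therefore combine into an exact dichotomy.

\begin{corollary}
A Banach space $X$ has non-trivial type if and only if every Banach space that is finitely representable in $X$ and has a statistical basis has the approximation property.
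\end{corollary}

\section{Proof of Theorem~\ref{A}}
For projections we write $P\leq Q$ if $PQ=QP=P$. A \emph{chain} is a finite sequence of projections that increases in this order. We shall use the following standard fact. Given a finite-rank projection $P$ and finite sets $E\subset X$, $F\subset X^*$, there is a finite-rank projection $Q\geq P$ with $E\subset\ran Q$ and $F\subset\ran Q^*$. Indeed, to absorb a vector $x\notin\ran P$, add to $P$ the operator $f(\cdot)(I-P)x$, where $f\in X^*$, $fP=0$ and $f(x)=1$. Functionals are absorbed dually.

Fix $X$, $p$, and $\lambda$ as in the hypothesis. We first move the copies of $\ell_p^n$ away from a given projection.

\begin{lemma}\label{far}
For every finite-rank projection $S$ on $X$ and every $n$ there are $\alpha\colon\ell_p^n\to X$ and $\beta\colon X\to\ell_p^n$ with $\beta\alpha=I$, $S\alpha=0$, $\beta S=0$, $\|\alpha\|\leq5\lambda$, and $\|\beta\|\leq1$.
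\end{lemma}
\begin{proof}
Factor the identity of $\ell_p^N$ through $X$ by operators of norms at most $\lambda$ and $1$, and let $(x_i,x_i^*)_{i\leq N}$ be the resulting biorthogonal system. The pairs $(Sx_i,S^*x_i^*)$ lie in a compact set independent of $N$. Taking $N$ large and relabelling, we may assume that the first $3n$ pairs are as close to each other as we wish. The system $(x_i-x_{n+i},\,x_i^*-x_{2n+i}^*)_{i\leq n}$ defines operators $\alpha_1,\beta_1$ with $\beta_1\alpha_1=I$, $\|\alpha_1\|\leq2\lambda$, $\|\beta_1\|\leq2$, and with $\|S\alpha_1\|$, $\|\beta_1S\|$ arbitrarily small. Put $\alpha=(I-S)\alpha_1$ and $\beta=(\beta_1\alpha)^{-1}\beta_1(I-S)$, and rescale.
\end{proof}

If $P$ has finite rank and $\|x\|\leq 1$, the vector $Px$ can be made short by adding a correction from a fixed finite-dimensional subspace of $\ker P$. The correction depends non-linearly on $x$, so we make the partial sums pass near every possible correction. The next lemma does this for all coefficient vectors close to a prescribed pattern.

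\begin{lemma}\label{sweep}
Let $V_1,V_2$ be finite-dimensional $\ell_p$-spaces, with norms denoted by $|\cdot|$, and let $R\geq1$. There are a space $W$ isometric to some $\ell_p^n$, linear maps $\iota\colon V_1\to W$ and $\nu\colon W\to V_2$ with $\|\iota\|\leq5$, and a chain $(D_t)$ of projections on $W$ with the following property. If $\sigma\in V_1$, $c\in W$, and $z\in V_2$ satisfy
\[
1\leq|\sigma|\leq2,\qquad\|c-\iota\sigma\|\leq1,\qquad|z|\leq R,
\]
then $\|D_tc\|\leq40$ and $|\nu D_tc-z|\leq1$ for some $t$.
\end{lemma}
\begin{proof}
Since we may multiply $\nu$ by $R$, it suffices to approximate every $z$ with $|z|\leq1$ to within $1/R$. Put $\delta=1/(14R)$ and let $L_1,\dots,L_k$ be a $\delta$-net in the unit ball of the space of operators from $V_1$ to $V_2$. Considering rank-one operators, we see that
\begin{equation}\label{net}
\min_l|L_la-y|\leq\delta|a|\qquad(a\in V_1,\ y\in V_2,\ |y|\leq|a|).
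\end{equation}
Fix $J\in\N$ with $2k2^{-J/2}\leq\delta^2$. Below we write $\tilde c=c-\iota\sigma$; note that $\|c\|\leq11$.\smallskip

\emph{The cases $p=1$ and $p=2$.} Let $\tau=2^Jk$. Split $\{1,\dots,\tau\}$ into $2^J$ consecutive intervals of length $k$, called \emph{sweeps}, and extend $(L_t)$ periodically. Let $W$ consist of all sequences $c=(c_t)_{t\leq\tau}$ with $c_t=(a_t,b_t)\in V_1\oplus_pV_2$. Put $y_t(c)=L_ta_t+b_t$ and
\[
D_tc=\big(c_1,\dots,c_t,(0,y_t(c)),\dots,(0,y_t(c))\big).
\]
We have $y_s(D_tc)=y_t(c)$ for $s\geq t$. Hence $(D_t)$ is a chain, and $\nu=y_\tau$ satisfies $\nu D_t=y_t$. Let $\iota\sigma$ be the constant sequence $(5\sigma,0)$. We shall norm $W$ so that, for $c$ and $\sigma$ as in the statement, there are a sweep $\Sigma$ and a vector $u\in V_1\oplus_pV_2$ with
\begin{equation}\label{calm}
|u|\leq2,\qquad|\tilde c_t-u|\leq\delta,\qquad\|D_tc\|\leq3\|c\|+3|y_t(c)|\qquad(t\in\Sigma).
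\end{equation}
This suffices. Indeed, $(a,b)=(5\sigma,0)+u$ satisfies $|z-b|\leq3\leq|a|\leq12$. By \eqref{net} there is $t\in\Sigma$ with $|L_ta+b-z|\leq12\delta$. Then $|y_t(c)-z|\leq14\delta=1/R$, so $|y_t(c)|\leq 2$ and $\|D_tc\|\leq39$.

For $p=1$ take $\|c\|=|c_1|+\sum_{t>1}|c_t-c_{t-1}|$. On some sweep the variation of $\tilde c$ is at most $2^{-J}\leq\delta$. Any value $u$ of $\tilde c$ on that sweep gives \eqref{calm}.

For $p=2$ let $\|\cdot\|_2$ be the $L_2$-norm with respect to the uniform probability on $\{1,\dots,\tau\}$. Let $\E_j$ be the conditional expectation with respect to the partition into $2^j$ equal intervals. Take the Hilbert norm
\[
\|c\|^2=\|c\|_2^2+\sum_{j=0}^J2^{j/2}\|c-\E_jc\|_2^2.
\]
For a sweep $\Sigma$, let $u$ be the mean of $\tilde c$ on $\Sigma$, let $\Sigma_j$ be the interval of the $j$th partition containing $\Sigma$, and put
\[
\Theta_1=|u|^2+\frac{2^{J/2}}k\sum_{t\in\Sigma}|\tilde c_t-u|^2,\qquad
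\Theta_2=\sum_{j=0}^J2^{j/2}\|c\mathbf 1_{\Sigma_j}\|_2^2.
\]
The average of $\Theta_1$ over all sweeps is at most $\|\tilde c\|^2\leq1$. That of $\Theta_2$ is $\sum_j2^{-j/2}\|c\|_2^2\leq4\|c\|^2$. So some sweep has $\Theta_1\leq2$ and $\Theta_2\leq8\|c\|^2$, which gives the first two inequalities in \eqref{calm}. For $t\in\Sigma$, the sequence $D_tc$ agrees with $c$ before $\Sigma_j$ and is constant after $\Sigma_j$. Therefore
\[
\|D_tc-\E_jD_tc\|_2^2\leq\|c-\E_jc\|_2^2+\|c\mathbf 1_{\Sigma_j}\|_2^2+2^{-j}|y_t(c)|^2.
\]
Also $\|D_tc\|_2^2\leq\|c\|_2^2+|y_t(c)|^2$. Summing, we get $\|D_tc\|^2\leq9\|c\|^2+5|y_t(c)|^2$, and \eqref{calm} follows.\smallskip

\emph{The case $p=\infty$.} Let $\mathcal T$ be the set of non-empty words of length at most $J$ in the letters $1,\dots,k$, and let $W=\ell_\infty(\mathcal T;V_2)$. Put $(\iota\sigma)_s=5L_l\sigma$, where $l$ is the last letter of $s$. Words of equal length are ordered lexicographically, and are \emph{siblings} if they differ only in the last letter. For a word $t$ of length $J$, with initial segments $t|j$, put
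\[
y_t^j(c)=\sum_{i=j}^J2^{j-i}c_{t|i}.
\]
For $s$ of length $j$ define
\[
(D_tc)_s=\begin{cases}
c_s&\text{if }s\leq t|j,\\
y_t^j(c)&\text{if $s>t|j$ and $s$ is a sibling of }t|j,\\
0&\text{otherwise.}
\end{cases}
\]
Then $\|D_t\|\leq2$. For $t\leq t'$ we have $D_tD_{t'}=D_t$, since $D_{t'}$ does not change the entries on which $D_t$ depends. Suppose that $t<t'$ first differ at position $i$. Then $y_{t'}^j(D_tc)$ equals $y_t^j(c)$ for $j\leq i$ and $0$ for $j>i$. These are the values that $D_tc$ already takes at the later siblings of $t'|j$, and $D_tc$ vanishes at all other $s>t'|j$. Thus $D_{t'}D_t=D_t$, and $(D_t)$ is a chain. Moreover, $\nu=y^1_{(k,\dots,k)}$ satisfies $\nu D_t=y_t^1$.

Let $z_1=z$ and choose the letters of $t$ one at a time. If $|z_j|\leq4$, then \eqref{net} lets us choose the $j$th letter so that $|z_j-c_{t|j}|\leq1+10\delta\leq2$. Put $z_{j+1}=2(z_j-c_{t|j})$ and continue. At the end, $|z-y_t^1(c)|=2^{-J}|z_{J+1}|\leq1/R$ and $\|D_tc\|\leq22$.
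\end{proof}

We force the required pattern on the coefficients by adding earlier functionals to later ones. This device is in the spirit of Terenzi's perturbations of biorthogonal systems \cite{T98}.

\begin{lemma}\label{step}
For every finite-rank projection $Q$ on $X$ there is a chain of finite-rank projections $Q\leq T_1\leq\dots\leq T_r$ such that $\min_j\|T_jx\|\leq310\lambda\|x\|$ for every $x\in X$.
\end{lemma}
\begin{proof}
Choose a finite-rank projection $Q'\geq Q$ such that $\ran Q'^*$ contains a $2$-norming set of functionals for $\ran Q$. Put $\sigma=Q'-Q$ and $V_1=\ran\sigma$. Since $x-\sigma x\in Qx+\ker Q'$, we have $\|Qx\|\leq2\|x-\sigma x\|$, and so
\begin{equation}\label{small}
\|Q'x\|\leq2\|x\|+3\|\sigma x\|.
\end{equation}
Let $E$ be a finite subset of the unit ball $B_X$ such that $Q'E$ is a $1$-net in $Q'B_X$. Choose a finite-rank projection $S\geq Q'$ with $E\subset\ran S$. Put $V_2=\ran(S-Q')$ and $Z=(I-Q')E\subset V_2$. Then
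\begin{equation}\label{target}
\min_{z\in Z}\|Q'x+z\|\leq2\qquad(x\in B_X).
\end{equation}
Equip $V_1$ and $V_2$ with $\ell_p$-norms $|\cdot|$ that dominate the norm of $X$. Fix $h\in\N$ with $|\sigma x|\leq2^{h+1}$ on $B_X$. For $i=0,\dots,h$ in turn, let $W_i,\iota_i,\nu_i,(D^i_t)$ be given by Lemma~\ref{sweep} with
\[
R_i=1+\max_{z\in Z}|z|+(1+5\cdot2^{h+1})\sum_{l<i}\|\nu_l\|.
\]
Let $W=(W_0\oplus\dots\oplus W_h)_{\ell_p}$. Define $\iota\colon V_1\to W$ and $\nu\colon W\to V_2$ by $\iota v=(2^{-i}\iota_iv)_i$ and $\nu w=\sum_i\nu_iw_i$. The projections
\[
D_{i,t}=I\oplus\dots\oplus I\oplus D_t^i\oplus0\oplus\dots\oplus0,
\]
ordered lexicographically, form a chain on $W$.

Take $\alpha\colon W\to X$ and $\beta\colon X\to W$ from Lemma~\ref{far} applied to $S$, and put
\[
T=Q'-\alpha\iota\sigma,\qquad B=\alpha+\nu,\qquad C=\beta+\iota\sigma.
\]
The operators $Q$, $Q'$, $\sigma$ vanish on the ranges of $\alpha$ and $\nu$, while $\beta$ vanishes on $\ran S$. It follows that $T$ is a projection, $T\geq Q$, $CB=I$, $TB=0$, and $CT=0$. Hence $T$, followed by the operators $T_{i,t}=T+BD_{i,t}C$, is a chain above $Q$. We show that it has the required property.

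Let $\|x\|=1$. If $|\sigma x|\leq1$, then $\|Tx\|\leq5+50\lambda$ by \eqref{small}. Otherwise choose $i\leq h$ with $2^i\leq|\sigma x|\leq2^{i+1}$, and choose $z$ as in \eqref{target}. Write $Cx=(c_l)_l$. Then
\[
\|c_i-\iota_i(2^{-i}\sigma x)\|\leq1\qquad\text{and}\qquad\Big|z-\sum_{l<i}\nu_lc_l\Big|\leq R_i.
\]
By Lemma~\ref{sweep} there is $t$ with $\|D_t^ic_i\|\leq40$ and $|\nu D_{i,t}Cx-z|\leq1$. Now
\[
T_{i,t}x=(Q'x+\nu D_{i,t}Cx)+\alpha(D_{i,t}Cx-\iota\sigma x),
\]
and the first bracket has norm at most $3$. The components of the second bracket with index $l<i$ are those of $\beta x$. So its norm is at most $1+40+\sum_{l\geq i}5\cdot2^{-l}|\sigma x|\leq61$. Thus $\|T_{i,t}x\|\leq3+305\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix a dense sequence in $X$. We construct finite-rank projections $Q_1\leq Q_2\leq\cdots$ such that $\ran Q_k$ contains its first $k$ terms, and we list the vectors $e_n$ as we go. Begin with any such $Q_1\neq0$ and a basis of its range.

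Given $Q_k$, take $T_1\leq\dots\leq T_r$ from Lemma~\ref{step}, and put $T_0=Q_k$. Choose integers
\[
N_j\geq k(\operatorname{rank}T_r+N_1+\dots+N_{j-1})\qquad(1\leq j\leq r).
\]
Take $\alpha,\beta$ from Lemma~\ref{far} with $S=T_r$ and $n=\sum_jN_j$. For $j=1,\dots,r$ in turn, list a basis of $\ran(T_j-T_{j-1})$ and then the images under $\alpha$ of the next $N_j$ unit vectors. Let $A_{k,j}$ be the interval of indices occupied by these $N_j$ images. Finally, choose $Q_{k+1}\geq T_r+\alpha\beta$ and list a basis of the range of $Q_{k+1}-T_r-\alpha\beta$.

We have listed bases of the ranges of mutually annihilating bounded projections, so we obtain a biorthogonal system, and it is fundamental. For $n\in A_{k,j}$ we have $P_n=T_j+\alpha\pi\beta$, where $\pi$ is a coordinate projection.

Given $x\in X$ and $k$, let $e$ be a nearest point to $x$ in $\ran Q_k$. Lemma~\ref{step} applied to $x-e$ yields $j=j(k)$ such that
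\[
\|P_nx-x\|=\|(P_n-I)(x-e)\|\leq(315\lambda+1)\dist(x,\ran Q_k)\qquad(n\in A_{k,j}).
\]
Hence $P_nx\to x$ along $\bigcup_kA_{k,j(k)}$. This set has upper density $1$, because $|A_{k,j}|\geq\frac k{k+1}\max A_{k,j}$.
\end{proof}

\section{Proof of Theorem~\ref{B}}
We combine the Baire category theorem with the exhaustion argument from Nikishin's factorisation theorem \cite{Nikishin}.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X$ have type $q>1$ with constant $C$. For $k\geq2$ let $\mu_k$ be the uniform probability on $\N\cap(\sqrt k,k]$. The sets
\[
X_l=\big\{x\in X\colon\mu_k\{n\colon\|P_nx\|\leq l\}\geq1/l\text{ for all }k\geq l\big\}\qquad(l\geq2)
\]
are closed, and by the hypothesis they cover $X$. So some $X_l$ contains a closed ball, say with centre $x_0$ and radius $\delta>0$. Put $\theta=1/(4l)$ and fix $k\geq l$.

Take a maximal family of disjoint non-empty sets $D_i\subset\operatorname{supp}\mu_k$ for which there exist $w_i\in X$ with
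\[
\|w_i\|\leq\frac{\theta\delta}C\mu_k(D_i)^{1/q},\qquad\|P_nw_i\|>l/\theta\quad(n\in D_i).
\]
Let $B_k$ be the rest of $\operatorname{supp}\mu_k$. Put $w=\sum_i\xi_iw_i$, where the $\xi_i$ are independent and uniform on $[-1,1]$. Conditioning on the $|\xi_i|$ gives $\E\|w\|\leq\theta\delta$. Thus $x_0+w\in X_l$ with probability at least $1-\theta$, and
\[
(\PP\otimes\mu_k)\{\|P_n(x_0+w)\|\leq l\}\geq(1-\theta)/l\geq3\theta.
\]
If $n\in D_i$ and all variables except $\xi_i$ are fixed, the inequality $\|P_n(x_0+w)\|\leq l$ confines $\xi_i$ to an interval of length less than $2\theta$. So it holds with probability at most $\theta$. Consequently, $\mu_k(B_k)\geq2\theta$.

Let $\|x\|\leq1$ and $s>0$. Maximality, tested with the vector $lx/(\theta s)$, gives
\[
\mu_k\{n\in B_k\colon\|P_nx\|>s\}\leq(K/s)^q,\qquad\text{where }K=\frac{Cl}{\theta^2\delta}.
\]
Integrating in $s$, we get $\int_{B_k}\|P_nx\|\,d\mu_k(n)\leq Kq/(q-1)$. Hence the operators
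\[
R_k=\frac1{\mu_k(B_k)}\int_{B_k}P_n\,d\mu_k(n)
\]
are uniformly bounded. They have finite rank, they commute, and $R_ke_j=e_j$ for $k\geq j^2$. So $R_kx\to x$ for every $x$. The last assertion of the theorem follows from \cite[Theorem~A]{RKS}.
\end{proof}

\section{Proof of Theorem~\ref{C}}
Without type, the preceding argument gives only a tail bound of order $1/s$, which is not integrable. We exploit this by constructing random projections that obey such a bound but have a large mean.

\subsection{The building block}
Let $\Lambda\geq2$ be an integer and let $\rho=\exp(\Lambda^2)$. Let $G$ be a finite-dimensional Euclidean space with norm $|\cdot|$. Let $(v_j)_{j\in J}$ be finitely many unit vectors in $G$ such that, for some $\varepsilon>0$,
\begin{equation}\label{orth}
|\langle v_i,v_j\rangle|\leq\varepsilon\quad(i\neq j),\qquad\Lambda^2\varepsilon\leq1,\qquad|J|\varepsilon^3\leq1.
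\end{equation}
We norm $U=G\oplus\R^J$ by letting $\|u\|$ be the minimum of $|g_0|+\|a\|_1+\rho\|h\|_2$ over all representations
\begin{equation}\label{rep}
u=(g_0,0)+\Big(\Lambda\sum_ja_jv_j,\,a\Big)+(0,h)\qquad(g_0\in G,\ a,h\in\R^J).
\end{equation}
Checking the three summands separately, we obtain
\begin{equation}\label{func}
|g|\leq\Lambda\|(g,x)\|,\qquad|\langle g,v_j\rangle-\Lambda x_j|\leq\|(g,x)\|\qquad(j\in J).
\end{equation}

\begin{lemma}\label{random}
For every $J'\subset J$ there is a finite family $(Q_\omega)_{\omega\in\Omega}$ of projections of $U$ onto $G\oplus\R^{J'}$ that do not change the coordinates in $\R^{J'}$ and satisfy
\[
|\{\omega\in\Omega\colon\|Q_\omega u\|>s\}|\leq12|\Omega|/s\qquad(\|u\|\leq1,\ s>0).
\]
\end{lemma}
\begin{proof}
Let $\eta$ take the value $2^l$ with probability $2^{-l}$ for $l=1,\dots,\Lambda$, and the value $0$ otherwise. Then
\[
\E\eta=\Lambda,\qquad\E\eta^2\leq\rho^2,\qquad\PP(\eta>s)\leq2/s,\qquad\E\eta^2\mathbf 1_{\{\eta\leq s\}}\leq2s.
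\]
Independent copies $(\eta_j)$ can be realised on a finite set $\Omega$ with the uniform probability. All sums below run over $j\in J\setminus J'$. Put
\[
Q_\omega(g,x)=\Big(g+\sum x_j(\eta_j(\omega)-\Lambda)v_j,\ x\mathbf 1_{J'}\Big).
\]
Let $\|u\|\leq1$ and take a minimising representation \eqref{rep}. Then
\[
\|Q_\omega u\|\leq|g_0|+\|a\mathbf 1_{J'}\|_1+\rho\|h\|_2+\Big|\sum h_j(\eta_j-\Lambda)v_j\Big|+\Big|\sum a_j\eta_jv_j\Big|.
\]
By independence, the fourth term has expectation at most $\rho\|h\|_2$. By \eqref{orth}, the last term is at most $S_1+\sqrt\varepsilon\sum|a_j|\eta_j$, where $S_1=(\sum a_j^2\eta_j^2)^{1/2}$. As $\sqrt\varepsilon\Lambda\leq1$, we get $\|Q_\omega u\|\leq S_1+S_2$ with $S_2\geq0$ and $\E S_2\leq2$. Moreover,
\[
\PP(S_1>s)\leq\sum\PP(|a_j|\eta_j>s)+s^{-2}\sum\E a_j^2\eta_j^2\mathbf 1_{\{|a_j|\eta_j\leq s\}}\leq4/s.
\]
Thus $\PP(S_1+S_2>s)\leq8/s+4/s$.
\end{proof}

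\begin{lemma}\label{embed}
The space $U$ is $60$-isomorphic to a subspace of $L_1$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a standard Gaussian variable. Put $\psi(t)=c\operatorname{sgn}(t)\mathbf 1_{\{|t|>\Lambda\}}$, with $c$ chosen so that $\E\gamma\psi(\gamma)=\Lambda$. Then $\E|\psi(\gamma)|\leq1$ and $\E\psi(\gamma)^2\leq1/\PP(|\gamma|>\Lambda)\leq\rho^2$. The function $\chi(t)=\psi(t)-\Lambda t$ is odd and orthogonal to $t$ in the Gaussian $L_2$-space. So its coefficients $\hat\chi_l$ with respect to the normalised Hermite polynomials vanish for $l<3$, and $\sum\hat\chi_l^2\leq\rho^2$.

Let $\Gamma$ be a standard Gaussian vector in $G$ and let $\gamma_j=\langle\Gamma,v_j\rangle$. By Mehler's formula, $\E\chi(\gamma_i)\chi(\gamma_j)=\sum_l\hat\chi_l^2\langle v_i,v_j\rangle^l$. With \eqref{orth} this gives
\[
\E\Big(\sum_jh_j\chi(\gamma_j)\Big)^2\leq\rho^2\big(\|h\|_2^2+\varepsilon^3\|h\|_1^2\big)\leq2\rho^2\|h\|_2^2.
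\]
Define $F_1\colon U\to L_1$ by $F_1(g,x)=\langle\Gamma,g\rangle+\sum_jx_j\chi(\gamma_j)$. It maps the middle summand of \eqref{rep} to $\sum a_j\psi(\gamma_j)$. Therefore $\|F_1\|\leq2$. Also $\|F_1(g,0)\|\geq|g|/2$.

To control the second coordinate we use three-valued variables, as in \cite{Rosenthal}. Let $(\zeta_j)$ be independent, symmetric, and $\{-1,0,1\}$-valued, with $\PP(\zeta_j\neq0)=\rho^{-2}$. Then $F_2(g,x)=\rho^2\sum x_j\zeta_j$ defines a contraction from $U$ to $L_1$. Put
\[
K(x)=\min_a\big(\|a\|_1+\rho\|x-a\|_2\big).
\]
By duality, $K(x)=\sum b_jx_j$ for some $b$ with $\|b\|_\infty\leq1$, $\|b\|_2\leq\rho$, and $b_jx_j\geq0$ for all $j$. We have
\[
\E\Big[\rho^2\zeta_j\sin\Big(\sum_ib_i\zeta_i\Big)\Big]=\sin b_j\prod_{i\neq j}\Big(1-\frac{1-\cos b_i}{\rho^2}\Big),
\]
and the product is at least $1-\|b\|_2^2/(2\rho^2)\geq1/2$. Hence $\|F_2(g,x)\|\geq K(x)/4$.

Finally, let $u=(g,x)$, let $a$ attain $K(x)$, and put $u'=(\Lambda\sum a_jv_j,x)$. Then $\|u'\|\leq K(x)$ and $u-u'\in G\oplus0$, so
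\[
\|u\|\leq K(x)+2\|F_1(u-u')\|\leq2\|F_1u\|+20\|F_2u\|.
\]
Thus $(F_1,F_2)\colon U\to L_1\oplus_1L_1$ is the desired embedding.
\end{proof}

\subsection{A space without the approximation property}
From now on $m$ runs over the integers $m\geq m_0$, where $m_0$ is sufficiently large. Put
\[
\Lambda_m=m^2,\qquad\rho_m=\exp(m^4),\qquad r_m=16^{m^5},\qquad n_m=32^{m^5},\qquad\varepsilon_m=r_m^{-4/9}.
\]
Then $r_m$ and $r_{m+1}$ divide $n_m$, and
\begin{equation}\label{par}
\Lambda_m^2\varepsilon_m\leq1,\qquad2n_m\varepsilon_m^3\leq1,\qquad\theta_m:=\rho_{m+1}\sqrt{r_{m+1}/n_m}\leq\frac1{6m^2}.
\end{equation}
Let $G_m=\R^{r_m}$, and let the sets $I_m$ be disjoint with $|I_m|=n_m$. Put $J_m=I_{m-1}\cup I_m$, where $I_{m_0-1}=\emptyset$.

Choose unit vectors $(v_j^m)_{j\in J_m}$ in $G_m$ that satisfy \eqref{orth} with $\varepsilon=\varepsilon_m$, in such a way that each of $I_{m-1}$ and $I_m$ indexes a union of orthonormal bases. To do so, take independent copies of the Walsh basis with its coordinates multiplied by independent random signs. The inner product of two vectors from different copies is an average of $r_m$ independent signs. By Hoeffding's inequality its modulus exceeds $\varepsilon_m$ with probability at most $2\exp(-r_m^{1/9}/2)$, and there are at most $r_m^{8/3}$ pairs. After changing the signs of some of the vectors $v_j^{m+1}$ $(j\in I_m)$, we may also assume, by the parallelogram law, that
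\begin{equation}\label{HS}
\Big\|\frac1{n_m}\sum_{j\in I_m}v_j^m\otimes v_j^{m+1}\Big\|_{\rm HS}\leq n_m^{-1/2},
\end{equation}
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

Let $U_m=G_m\oplus\R^{J_m}$ be the building block determined by these data, and let
\[
Y=\Big\{(u_m)\in\Big(\bigoplus_mU_m\Big)_{\ell_p}\colon u_m,u_{m+1}\text{ have the same coordinates in }\R^{I_m}\text{ for all }m\Big\}.
\]

\begin{lemma}\label{noAP}
The Banach space $Y$ fails the approximation property.
\end{lemma}
\begin{proof}
We use Enflo's method of average traces \cite{Enflo,Davie}. An element of $Y$ is determined by its coordinates $g_m\in G_m$ and $x_j\in\R$ $(j\in\bigcup_m I_m)$. Let $\iota_m\colon G_m\to Y$ and $\kappa_m\colon Y\to G_m$ be the coordinate inclusion and projection. Then $\|\iota_m\|\leq1$ and, by \eqref{func}, $\|\kappa_m\|\leq\Lambda_m$. Let $d_j\in Y$ have $x_j=1$ and all other coordinates zero. For an operator $T$ on $Y$ put
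\[
\beta_m(T)=r_m^{-1}\tr(\kappa_mT\iota_m).
\]
For $j\in I_m$ define
\[
y_j=\Lambda_m\iota_mv_j^m+\Lambda_{m+1}\iota_{m+1}v_j^{m+1}+d_j,\qquad
\varphi_j(y)=\frac{\langle\kappa_my,v_j^m\rangle}{\Lambda_m}-\frac{\langle\kappa_{m+1}y,v_j^{m+1}\rangle}{\Lambda_{m+1}}.
\]
Then $\|y_j\|\leq2$. Subtracting $x_j$ from both fractions and using \eqref{func}, we get $\|\varphi_j\|\leq2/m^2$.

Let $H_m$ be the span of $\iota_mG_m$, $\iota_{m+1}G_{m+1}$, and the vectors $d_j$ $(j\in I_m)$. Suppose that $\|T|_{H_m}\|\leq1$, and expand the average $n_m^{-1}\sum_{j\in I_m}\varphi_j(Ty_j)$ into six terms.
\begin{itemize}
\item The two diagonal terms give $\beta_m(T)-\beta_{m+1}(T)$, since we average over unions of orthonormal bases.
\item Each of the two terms that involve both $v_j^m$ and $v_j^{m+1}$ pairs the tensor in \eqref{HS} with an operator of rank at most $r_m$ and norm at most $\Lambda_{m+1}$. So each has modulus at most $\theta_m$.
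\item For $l\in\{m,m+1\}$, the map $h\mapsto\Lambda_l^{-1}\kappa_lT\sum_jh_jd_j$ from $\ell_2(I_m)$ to $G_l$ has norm at most $2\rho_{m+1}$. Its Hilbert--Schmidt norm is thus at most $2\rho_{m+1}\sqrt{r_{m+1}}$. By the Cauchy--Schwarz inequality, each of the two terms that involve $d_j$ has modulus at most $2\theta_m$.
\end{itemize}
By \eqref{par}, for every $T$ we obtain
\[
|\beta_m(T)-\beta_{m+1}(T)|\leq5m^{-2}\|T|_{H_m}\|.
\]
The set $\mathcal K=\bigcup_mm^{-1/2}B_{H_m}$ is compact. The limit $\beta(T)=\lim_m\beta_m(T)$ exists, and $|\beta(T)|\leq C\sup_{y\in\mathcal K}\|Ty\|$ with $C$ independent of $T$. Clearly $\beta(I)=1$. If $T$ has finite rank, then $|\beta_m(T)|\leq\Lambda_m\|T\|\operatorname{rank}(T)/r_m\to0$. So $\sup_{y\in\mathcal K}\|y-Ty\|\geq1/C$ for every finite-rank $T$.
\end{proof}

\subsection{The statistical basis}
The projections from Lemma~\ref{random} do not commute. To turn them into a chain, we replace vectors by paths and stop the paths, adapting an idea of Pe{\l}czy\'nski \cite{Pel}.

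\begin{proof}[Proof of Theorem~\ref{C}]
Apply Lemma~\ref{random} to $U_m$ with $J'=I_{m-1}$. Enumerate the resulting family periodically as $(Q_{m,t})_{t\geq1}$, with period $k_m$ equal to its size. Let $(M_m)$ be an increasing sequence of integers with $M_m\geq\max_t\|Q_{m,t}\|$, and put
\[
K_m=2M_m+4,\qquad b_m=2mK_m\dim U_m.
\]
Choose a multiple $\tau_m$ of $k_m$ so that
\begin{equation}\label{tau}
\tau_m\geq m\sum_{l\leq m+1}(M_l+1)k_lb_l.
\end{equation}

\emph{The chain.} For a path $u=(u_1,\dots,u_{\tau_m})$ in $U_m$ put $\|u\|=\|u_1\|+\sum_{t>1}\|u_t-u_{t-1}\|$. Let $Z$ consist of all sequences $z=(u^m)_m$ of such paths for which $\|z\|=(\sum_m\|u^m\|^p)^{1/p}$ is finite and, for all $m$ and $t$, the vectors $u^m_{\tau_m}$ and $u_t^{m+1}$ have the same coordinates in $\R^{I_m}$. The sequences of constant paths form a copy of $Y$. It is complemented in $Z$, by evaluation at the end-points.

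Define $T_{m,t}z$ by keeping $u^l$ for $l<m$, replacing $u^l$ by $0$ for $l>m$, and replacing $u^m$ by
\[
(u_1^m,\dots,u_{t-1}^m,Q_{m,t}u_t^m,\dots,Q_{m,t}u_t^m)\qquad(1\leq t\leq\tau_m).
\]
This element belongs to $Z$, because $Q_{m,t}$ preserves the coordinates in $\R^{I_{m-1}}$ and annihilates those in $\R^{I_m}$. For fixed $m$ the projections $Q_{m,t}$ have a common range. It follows that the $T_{m,t}$ are finite-rank projections which increase in the lexicographic order. Moreover,
\begin{equation}\label{stop}
\|T_{m,t}z\|\leq2\|z\|+\|Q_{m,t}u_t^m\|.
\end{equation}

Their ranges contain all finitely supported elements of $Z$, and these are dense. Indeed, Lemma~\ref{random} gives $t$ with $\|Q_{m,t}u_1^m\|\leq13\|u^m\|$. Replacing $u^m$ by the constant path $Q_{m,t}u_1^m$ and all later paths by $0$ yields elements of $Z$ that tend to $z$ as $m\to\infty$.

Let $\Delta_{m,t}$ be the difference between $T_{m,t}$ and its predecessor, the predecessor of $T_{m_0,1}$ being $0$. Then $\|\Delta_{m,t}\|\leq K_m$. Its rank is at most $2\dim U_m$, since $\Delta_{m,t}z$ depends on at most two consecutive entries of $z$.\smallskip

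\emph{The system.} Let $X=Z\oplus_1L$, where $L=(\bigoplus_mL_m)_{\ell_p}$ and $L_m$ is the finite-dimensional $\ell_1$-space spanned by the unit vectors used below. By Lemma~\ref{noAP}, $X$ fails the approximation property. Each path space is isometric to $\ell_1^{\tau_m}(U_m)$, and finite-dimensional subspaces of $L_1$ embed uniformly into the spaces $\ell_1^n$. So, by Lemma~\ref{embed}, $X$ is isomorphic to a subspace of $(\bigoplus_n\ell_1^n)_{\ell_p}$.

With each pair $(m,t)$ we associate a block of exactly $b_m$ vectors. Take an Auerbach basis of $\ran\Delta_{m,t}$. Composed with $\Delta_{m,t}$, its coordinate functionals have norm at most $K_m$. Much as in \cite{OP}, replace each vector $f$ of this basis by the $K_m$ vectors
\[
f+w_i-w_{i-1}\qquad(1\leq i\leq K_m),
\]
where $w_0=w_{K_m}=0$ and the other $w_i$ are previously unused unit vectors of $L_m$. The corresponding coefficients $c_i$ of $(z,w)\in X$ are determined by $\sum_ic_i=f^*(z)$ and $c_i-c_{i+1}=w_i^*(w)$. Hence $|c_i|\leq|f^*(z)|/K_m+\|w\|\leq\|(z,w)\|$.

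This produces at most $b_m/m$ vectors, which form the \emph{head} of the block. Fill the rest of the block with further unused unit vectors of $L_m$. Listing the blocks in order, we get a fundamental biorthogonal system in $X$ with $\|e_n\|\leq3$ and $\|e_n^*\|\leq1$. If $n$ belongs to the block $(m,t)$ but not to its head, then
\begin{equation}\label{partial}
P_n=T_{m,t}\oplus\pi_n,
\end{equation}
where $\pi_n$ is a coordinate projection on $L$.\smallskip

\emph{Statistical convergence.} Let $x=(z,w)\in B_X$ and $s>0$. We claim that
\begin{equation}\label{dens}
\{n\colon\|P_nx\|>s+3\}\quad\text{has upper density at most }12/s.
\end{equation}
Split $\{1,\dots,\tau_m\}$ into consecutive sweeps of length $k_m$. Call a sweep \emph{exceptional} if the variation of $u^m$ on it exceeds $1/M_m$. There are at most $M_m$ exceptional sweeps at level $m$. On any other sweep we have $\|Q_{m,t}u_t^m\|\leq\|Q_{m,t}u\|+1$, where $u$ is the first value of $u^m$ on that sweep. By Lemma~\ref{random}, the inequality $\|Q_{m,t}u_t^m\|>s+1$ then holds for at most a proportion $12/s$ of the times $t$ in the sweep. For the remaining $t$, \eqref{stop} and \eqref{partial} give $\|P_nx\|\leq s+3$ throughout the block $(m,t)$ outside its head.

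Suppose that $N$ lies in a block of level $m+1$, so that $N\geq\tau_m$. By \eqref{tau}, the exceptional sweeps and the last, incomplete sweep account for at most $N/m$ indices $n\leq N$. Heads occupy at most a proportion $1/l$ of each complete sweep of level $l$, so they account for $o(N)$ further indices. This proves \eqref{dens}.

Now let $x\in X$ be arbitrary and let $\delta,s>0$. Choose $x_0$ in the linear span of $(e_n)$ with $\|x-x_0\|\leq\delta/(s+4)$. For large $n$ we have $P_nx-x=(P_n-I)(x-x_0)$. By \eqref{dens}, the set $\{n\colon\|P_nx-x\|>\delta\}$ has upper density at most $12/s$. As $s$ was arbitrary, $P_nx\to x$ statistically. The expansion is unique because the functionals $e_n^*$ are continuous.
\end{proof}

\section{Closing remarks}
Theorem~\ref{B} shows that the space in Theorem~\ref{C} cannot have non-trivial type. There is also little room to shrink the filter. Consider the $F_\sigma$ filter
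\[
\FF_{\rm h}=\Big\{A\subset\N\colon\sum_{n\notin A}\frac1n<\infty\Big\}\subset\FF_{\rm st}.
\]

\begin{mainth}\label{D}
Every Banach space with an $\FF_{\rm h}$-basis has the commuting bounded approximation property.
\end{mainth}
\begin{proof}
By \cite[Theorem~A]{RKS}, the operators $P_n$ are bounded. Put $\mu(A)=\sum_{n\in A}1/n$. The closed sets $\{x\colon\mu\{n\colon\|P_nx\|>l\}\leq l\}$ $(l\in\N)$ cover the space, so one of them contains a ball. Taking differences and rescaling, we find $K\geq1$ such that
\begin{equation}\label{harm}
\mu\{n\colon\|P_nx\|>K\}\leq K\qquad(\|x\|\leq1).
\end{equation}
Fix $N$. Take a maximal family of disjoint non-empty sets $D_i\subset\N\cap[N,N^2]$ that admit vectors $w_i$ with $\|w_i\|\leq\min\{1,\mu(D_i)/(3K)\}$ and $\|P_nw_i\|>K$ for $n\in D_i$. By \eqref{harm}, $\mu(D_i)\leq K$ for each $i$.

If the union had measure greater than $2K$, some subfamily would have total measure in $(2K,3K]$. The random sum $w=\sum\pm w_i$ over this subfamily lies in the unit ball. For each $n$ in the union of the subfamily, $\|P_nw\|>K$ with probability at least $1/2$. This contradicts \eqref{harm}.

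Thus the remaining set $B\subset\N\cap[N,N^2]$ has $\mu(B)\geq\log N-2K$. For $\|x\|\leq1$ and $s\geq K$, maximality gives $\mu\{n\in B\colon\|P_nx\|>s\}<3K^2/s$. In particular, this set is empty for $s\geq3K^2N^2$. Therefore
\[
\int_B\|P_nx\|\,d\mu(n)\leq K\mu(B)+3K^2\log(3KN^2).
\]
The $\mu$-averages of $P_n$ over the sets $B$ are thus bounded as $N\to\infty$, and we conclude as in the proof of Theorem~\ref{B}.
\end{proof}

In the light of Theorems~\ref{C} and~\ref{D}, one would like to locate the dividing line.

\begin{question}
For which analytic filters $\FF$ does every Banach space with an $\FF$-basis have the approximation property?
\end{question}

The sets of convergence in Theorem~\ref{A} depend on the vector, and the proof does not show that they generate a filter. The scale chosen in Lemma~\ref{step} suits one vector at a time, so we leave the following open.

\begin{question}
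Does every separable infinite-dimensional uniformly convex Banach space have an $\FF$-basis for some analytic filter $\FF$?
\end{question}

\end{document}
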